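# Covers of every large degree with prescribed systole: a short proof of Dória's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a closed hyperbolic surface of genus 2, and let $s$ be the length of its shortest non-separating simple closed geodesic. We give a short elementary proof that, for some constant $C$, every $k\ge1$ and every $n\ge C^k$, the surface $S$ has a connected cover of degree $n$ with systole exactly $ks$. This implies, in sharper form, Dória's theorem on the distribution of systoles in a commensurability class, as well as its two companion theorems.

## 1. Introduction

Surfaces are closed, connected, orientable and hyperbolic. The systole $\operatorname{sys}S$ is the length of a shortest closed geodesic of $S$. In genus $g$, an area argument [Bu, Lemma 5.2.1] gives
$$\operatorname{sys}S\le 2\log(4g-2).\tag{1}$$
For positive quantities, $f\asymp h$ means that $f/h$ stays between two positive constants.

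### Known results

Let $S$ have genus 2. The main theorem of Dória [D, Theorem 1.1] is the following.

**(A)** If $S_g$ has genus $g$ and $\operatorname{sys}S_g\ge\mu>0$, then there are surfaces $T_g$ of genus $g$, commensurable with $S$, such that $\log\operatorname{sys}T_g\asymp\log\operatorname{sys}S_g$.

It is deduced from a statement about covers [D, Theorem 5.1].

**(A′)** There are absolute constants $\kappa,n_0$, and constants $m_0,L$ depending on $S$, with the following property. For all integers $n\ge n_0$ and $m_0\le t\le\kappa\log n$, some degree $n$ cover of $S$ has systole between $\sqrt t/L$ and $Lt$.

There are two companion results [D, Theorems 1.3, 1.5, 5.3, 5.4].

**(B)** There is an unbounded sequence of numbers, each of which is the systole of infinitely many covers of $S$.

**(C)** For every $k\ge1$, the Bolza surface has a cover of degree at most $(c_1k)^{c_2k^2}$ with systole $2k\operatorname{arccosh}(1+\sqrt2)$. These covers are arithmetic.

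Covers with logarithmic systole are known in sparse sets of degrees, from congruence subgroups [BS, KSV] and from random regular covers [LP]. Surfaces with logarithmic systole in every large genus were constructed in [KS], [LP] and [Ca]. The best bound, $\log g-12\log\log g$, is Cai's. Those constructions do not stay in a prescribed commensurability class, so they do not give (A). Douba and Huang [DH] realize the logarithm of every Salem number as the systole of a closed arithmetic manifold of any dimension at least 2, without prescribing the volume. I know of no earlier proof of (A) or (A′) other than Dória's.

### What is new

**Theorem 1.** *Let $S$ have genus 2, and let $s$ be the length of a shortest non-separating simple closed geodesic on $S$. There is $C\ge2$ such that, for all integers $k\ge1$ and $n\ge C^k$, the surface $S$ has a connected cover of degree $n$ with systole exactly $ks$.*

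Section 4 deduces (A), (A′), (B) and (C) from this one statement. The bound $\sqrt t$ in (A′) improves to $t$, the comparison in (A) holds for the systoles themselves, and the degree in (C) becomes exponential in $k$. By (1), an exponential threshold is necessary.

The main point is the simplicity of the proof. Dória maps $\pi_1S$ onto a free group and constructs 4-regular graphs of prescribed order and girth. For (A) this uses:

- the Lazebnik–Ustimenko–Woldar bound on cages;
- the girth of Ramanujan graphs;
- a Waring–Goldbach type theorem, writing large integers as bounded sums of numbers $p^3-p+1$ with $p$ prime;
- Petersen's 2-factor theorem.

For (B) he adds Bollobás's Poisson limit theorem for random regular graphs, and for (C) a separate recursive construction of permutations.

We keep the map to a free group and need none of these ingredients. They are replaced by one observation (Lemma 3): splicing a suitable Cayley graph into an edge destroys all unwanted closed paths through that edge and creates none. The starting graph can therefore be arbitrary. Its number of vertices adjusts the degree, and one cycle left untouched gives the systole.

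Several ideas are borrowed. The homomorphisms in Lemma 1 go back to Baumslag [Ba] and are also used in [D]. We analyse them by a leading-coefficient argument in the style of Shalen [Sh]. Lemma 2 uses Margulis's Cayley graphs [M], with a small prime chosen as in [BR]. Edge switching is a classical device in girth problems [ES].

Besides covering theory and the classification of surfaces, the proof of Theorem 1 uses only these textbook facts (see [H] for the first and third).

1. The matrices $x=\begin{pmatrix}1&2\\0&1\end{pmatrix}$ and $y=\begin{pmatrix}1&0\\2&1\end{pmatrix}$ freely generate a subgroup $F$ of $\mathrm{SL}_2(\mathbb Z)$ (Sanov).
2. In a free group, the centralizer of a nontrivial element is cyclic.
3. If a group with word length $|\cdot|$ acts properly and cocompactly by isometries on $\mathbb H^2$, and $o\in\mathbb H^2$, then $|\gamma|\le K_0(\operatorname{dist}(o,\gamma o)+1)$ for some constant $K_0$ (Švarc–Milnor).
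4. The $j$-th prime is $O(j\log j)$ (Chebyshev).

## 2. Three lemmas

Let
$$\Gamma=\langle a,b,c,d\mid [a,b]=[c,d]\rangle$$
be the genus 2 surface group. We write $|\cdot|$ for word length in $\Gamma$ and in $F=\langle x,y\rangle$. At most $9^r$ elements $\gamma\in\Gamma$ satisfy $|\gamma|\le r$.

### From the surface group to the free group

**Lemma 1.** *For each integer $r\ge1$ there is a homomorphism $\psi:\Gamma\to F$ with $\psi(a)=x$ and $\psi(b)=y$ such that, whenever $|\gamma|\le r$:*

*(i) $|\psi(\gamma)|\le r^29^{r+1}$;*

*(ii) if $\psi(\gamma)$ is conjugate to $x^j$, with $j\in\mathbb Z$, then $\gamma$ is conjugate to $a^j$ or $c^j$.*

*Proof.* Put $u=[x,y]=xyx^{-1}y^{-1}$. For $m\ge0$ define $\psi_m:\Gamma\to F$ by
$$a\mapsto x,\qquad b\mapsto y,\qquad c\mapsto u^mxu^{-m},\qquad d\mapsto u^myu^{-m}.$$
It maps each of $A=\langle a,b\rangle$ and $B=\langle c,d\rangle$ isomorphically onto $F$, because it sends their generators to free bases.

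We show that, for each $\gamma$ with $|\gamma|\le r$, property (ii) fails for at most $r$ values of $m$. Then some $m\le r9^r$ satisfies (ii) for all these $\gamma$, and (i) follows from $|\psi_m(\gamma)|\le r(8m+1)$.

If $\gamma$ is conjugate into $A$ or $B$, the two isomorphisms give (ii) for every $m$. Otherwise, write a conjugate of $\gamma$ as a product of as few elements of $A\cup B$ as possible. By minimality, the factors alternate cyclically between $A$ and $B$, and none is a power of $[a,b]\in A\cap B$. Hence $\psi_m(\gamma)$ is conjugate to
$$g_1\,(u^mh_1u^{-m})\cdots g_q\,(u^mh_qu^{-m}),\qquad 2\le 2q\le r,\tag{2}$$
where $g_i,h_i\in F\setminus\langle u\rangle$ do not depend on $m$.

The matrix $u$ has trace $18$ and eigenvalues $\lambda^{\pm1}=9\pm4\sqrt5$. Its two eigenlines are Galois conjugate, so an element of $F$ preserving one preserves both. Such an element commutes with $u$, and therefore lies in $\langle u\rangle$, since $u$ is not a proper power in $F$. Thus, in an eigenbasis of $u$, all off-diagonal entries of all the $g_i$ and $h_i$ are nonzero.

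In this basis, with $T=\lambda^{2m}$,
$$u^mhu^{-m}=\begin{pmatrix}h_{11}&Th_{12}\\T^{-1}h_{21}&h_{22}\end{pmatrix}.$$
So the trace of (2) is a Laurent polynomial in $T$ with exponents between $-q$ and $q$. Its coefficient of $T^q$ is $\prod_i(g_i)_{21}(h_i)_{12}\ne0$. The trace therefore equals $2$ for at most $2q\le r$ values of $m$. For all other $m$, the element $\psi_m(\gamma)$ is not conjugate to any $x^j$, because $\operatorname{tr}x^j=2$. ∎

### From the free group to a finite group

Words are words in $x^{\pm1},y^{\pm1}$. A *prefix* is a nonempty initial segment, possibly the whole word.

**Lemma 2.** *Let $W$ be a finite set of reduced words of total length $M\ge1$. Then $F$ has a quotient $G$ of order $O(M^9)$ in which no prefix of a word of $W$ is trivial.*

*Proof.* There are at most $M$ prefixes. Each is a matrix $w\neq I$ with entries of absolute value at most $3^M$. A nonzero entry of $w-I$ has absolute value at most $4^M$, so it has at most $2M$ prime divisors.

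Hence, modulo one of the first $2M^2+1$ primes $p$, no prefix is the identity. By Chebyshev's bound, $p=O(M^3)$. Let $G$ be the image of $F$ in $\mathrm{SL}_2(\mathbb Z/p)$. Then $|G|\le p^3$. ∎

### From the finite group to an action of any large degree

**Lemma 3.** *Let $W$ be a set of nonempty words, closed under cyclic permutation. Let $G$ be a finite quotient of $F$ in which no prefix of a word of $W$ is trivial. If $k\ge1$ and $n\ge3|G|(k+|G|)$, then $F$ acts transitively on $n$ points so that $x^k$ fixes a point, and every $w\in W$ that fixes a point is a power of $x^k$.*

*Proof.* View a right action of $F$ as a directed graph with edges labelled $x$ or $y$, in which each vertex has one incoming and one outgoing edge of each label. A path spells a word, and an edge traversed backwards contributes the inverse letter. Transitive actions correspond to connected graphs.

Call a closed path *bad* if it spells a word of $W$. This does not depend on where along the path we start.

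To *splice* an edge $e:P\to Q$ labelled $\sigma$, take a fresh copy of the Cayley graph of $G$, and let $e':1\to\sigma$ be its $\sigma$-edge leaving the identity. Replace $e$ and $e'$ by two new edges
$$P\xrightarrow{\ \sigma\ }\sigma,\qquad 1\xrightarrow{\ \sigma\ }Q.$$
The result is an action on $|G|$ more points. Splicing preserves connectedness: $e'$ lies on a cycle of $\sigma$-edges, so the copy stays connected, and both $P$ and $Q$ are joined to it.

*Claim. After splicing, every bad path uses only edges of the old graph other than $e$.*

A bad path cannot stay inside the copy, since its word is nontrivial in $G$. So if the claim fails, some bad path enters the copy along a new edge. Start the path at that step and follow it until it first leaves the copy. Replace the entering and leaving steps by steps along $e'$ with the same letters.

This gives a path in the Cayley graph of $G$, of length at least two, which spells a prefix of a word of $W$. Its first and last steps both run along $e'$. If these steps have opposite directions, the path is closed. If they have the same direction, it becomes closed when its last step is deleted. Either way a prefix is trivial in $G$. This contradiction proves the claim.

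Now choose $v\equiv n\pmod{|G|}$ with $k\le v<k+|G|$. Start with the transitive action on $\{1,\dots,v\}$ given by
$$x\mapsto(1\,2\,\cdots\,k),\qquad y\mapsto(1\,2\,\cdots\,v).$$
Splice each of its edges except the $k$ edges of the displayed $x$-cycle. The number of vertices is now at most $v+2v|G|\le n$, and is congruent to $n$ modulo $|G|$. Continue to splice $y$-edges until it equals $n$.

The $x$-cycle is intact, so $x^k$ fixes a point. By the claim, every bad path stays on this cycle, so its word is a power of $x^k$. ∎

## 3. Proof of Theorem 1

Any two non-separating simple closed curves on $S$ differ by a homeomorphism. So we may identify $\pi_1S$ with $\Gamma$ in such a way that $a$ and $c$ represent non-separating simple closed geodesics, and that of $a$ has length $s$. Let $\ell(\gamma)$ be the translation length of $\gamma$ on $\mathbb H^2$. Then $\ell(a)=s\le\ell(c)$.

A transitive action of $\Gamma$ on $n$ points defines a connected cover of degree $n$, whose systole is
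$$\min\{\ell(\gamma):\gamma\ne1\text{ fixes a point}\}.\tag{3}$$

Fix $o\in\mathbb H^2$. Every $\gamma\neq1$ has a conjugate whose axis passes within $\operatorname{diam}S$ of $o$. That conjugate moves $o$ by at most $\ell(\gamma)+2\operatorname{diam}S$. By the Švarc–Milnor lemma there is an integer $K\geq1$, depending only on $S$ and the chosen generators, such that for all $k\ge1$,
$$\ell(\gamma)\le ks\ \Longrightarrow\ \gamma\text{ has a conjugate of word length at most }Kk.\tag{4}$$

Given $k$, put $r=Kk$ and take $\psi$ from Lemma 1. Let $W$ be the set of nonempty cyclically reduced words conjugate to some $\psi(\gamma)$ with $|\gamma|\le r$. Conjugate cyclically reduced words are cyclic permutations of one another. So, by Lemma 1(i), the total length of $W$ is at most
$$9^r\,(r^29^{r+1})^2=e^{O(k)}.$$
Lemma 2 gives a quotient $G$ of order $e^{O(k)}$. Hence $3|G|(k+|G|)\le C^k$ for a constant $C\ge2$ independent of $k$.

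Let $n\ge C^k$. Take the action of $F$ from Lemma 3, and let $\Gamma$ act through $\psi$. This action is transitive because $\psi$ is onto. The element $a^k$ fixes a point, so the minimum (3) is at most $ks$.

Conversely, suppose that $\gamma\ne1$ fixes a point and $\ell(\gamma)\le ks$. By (4), we may conjugate so that $|\gamma|\le r$. Lemma 1(ii) with $j=0$ shows that $\psi(\gamma)\ne1$. So $\psi(\gamma)$ is conjugate to a word $w\in W$, which also fixes a point. By Lemma 3, $w=x^j$ with $j$ a nonzero multiple of $k$. By Lemma 1(ii), $\gamma$ is conjugate to $a^j$ or $c^j$. Therefore
$$\ell(\gamma)\ge|j|s\ge ks.$$
The systole is exactly $ks$. ∎

## 4. Dória's theorems

**Corollary 2.** *Let $S$ have genus 2 and let $\mu>0$. There is $L$ such that, for every $n\ge1$ and every real $t$ with $\mu\le t\le2\log(4n+2)$, some connected degree $n$ cover $S'$ of $S$ satisfies*
$$t/L\le\operatorname{sys}S'\le Lt.$$
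*For all large $n$ we may also require $\operatorname{sys}S'\ge2$.*

*Proof.* Put $\varepsilon=1/(7\log C)$, $k_0=\lceil2/s\rceil$ and $k=\max\{k_0,\lfloor\varepsilon t\rfloor\}$. Then
$$\varepsilon t/2\le k\le(\varepsilon+k_0/\mu)\,t.$$
Suppose $n\ge C^{k_0}$. Then $n\ge2$, so $t\le2\log(4n+2)\le7\log n$, and hence $C^k\le n$. Theorem 1 gives a cover with systole $ks\ge2$, as required.

For the finitely many smaller $n$, the number $t$ lies in a fixed compact subset of $(0,\infty)$. Choose one cyclic cover of each such degree and enlarge $L$. ∎

**Proof of (A′).** Apply Corollary 2 with $\mu=3$, and use $\sqrt t\le t$. We may take $\kappa=1$, $n_0=1$ and $m_0=3$. ∎

**Proof of (A).** By (1), Corollary 2 applies with $n=g-1$ and $t=\operatorname{sys}S_g$. The resulting cover $T_g$ of $S$ has genus $g$, and
$$\bigl|\log\operatorname{sys}T_g-\log\operatorname{sys}S_g\bigr|\le\log L\qquad\text{for every }g\ge2.\tag{5}$$
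Moreover $\operatorname{sys}T_g\ge2$ for large $g$. So, for large $g$, the ratio of the two logarithms lies between positive constants whenever $\log\operatorname{sys}S_g$ is bounded below by a positive constant. If $S$ is arithmetic, so is every $T_g$. ∎

Some such positivity convention is implicit in (A), since $\asymp$ compares positive quantities. For example, $\operatorname{sys}S_g=1$ would otherwise force $\operatorname{sys}T_g=1$. This is impossible for an arithmetic surface, because $2\cosh\frac12$ is transcendental. The sharper estimate (5) needs no convention and holds for every $\mu>0$.

**Proof of (B).** Each number $ks$ is the systole of a cover of every degree $n\ge C^k$. These covers have distinct genera. ∎

**Proof of (C).** The Bolza surface has genus 2 and is arithmetic, since its group has finite index in the $(2,3,8)$ triangle group [Sc, T]. Its systole is $2\operatorname{arccosh}(1+\sqrt2)$ and is realized by a non-separating simple closed geodesic [Sc]. Apply Theorem 1 with $n=\lceil C^k\rceil$. ∎

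Finally, apply Theorem 1 to the Bolza surface with $n=g-1$ and $k=\lfloor\log(g-1)/\log C\rfloor$. This gives arithmetic surfaces of every large genus $g$, all in one commensurability class, with systole $\asymp\log g$. The lower bound in [D, Corollary 5.2] was of order $\sqrt{\log g}$.

## References

[Ba] G. Baumslag, *On generalised free products*, Math. Z. 78 (1962), 423–438.

[BR] K. Bou-Rabee, *Quantifying residual finiteness*, J. Algebra 323 (2010), 729–737.

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[BS] P. Buser and P. Sarnak, *On the period matrix of a Riemann surface of large genus*, Invent. Math. 117 (1994), 27–56.

[Ca] Y. Cai, *A note on surfaces with large systoles*, arXiv:2608.26660.

[D] C. Dória, *Asymptotic properties of the set of systoles of arithmetic Riemann surfaces*, arXiv:1710.04720.

[DH] S. Douba and J. Huang, *Density of systoles of hyperbolic manifolds*, C. R. Math. 362 (2024), 1819–1824.

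[ES] P. Erdős and H. Sachs, *Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl*, Wiss. Z. Univ. Halle-Wittenberg Math.-Natur. Reihe 12 (1963), 251–258.

[H] P. de la Harpe, *Topics in Geometric Group Theory*, University of Chicago Press, 2000.

[KS] M. Katz and S. Sabourau, *Logarithmic systolic growth for hyperbolic surfaces in every genus*, arXiv:2407.02041.

[KSV] M. Katz, M. Schaps and U. Vishne, *Logarithmic growth of systole of arithmetic Riemann surfaces along congruence subgroups*, J. Differential Geom. 76 (2007), 399–422.

[LP] M. Liu and B. Petri, *Random surfaces with large systoles*, arXiv:2312.11428.

[M] G. A. Margulis, *Explicit constructions of graphs without short cycles and low density codes*, Combinatorica 2 (1982), 71–78.

[Sc] P. Schmutz, *Riemann surfaces with shortest geodesic of maximal length*, Geom. Funct. Anal. 3 (1993), 564–631.

[Sh] P. Shalen, *Linear representations of certain amalgamated products*, J. Pure Appl. Algebra 15 (1979), 187–197.

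[T] K. Takeuchi, *Arithmetic triangle groups*, J. Math. Soc. Japan 29 (1977), 91–106.
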